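\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\E}{\mathbf E}
\newcommand{\ee}{\mathrm e}
\newcommand{\dif}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\sG}{\mathsf G}
\newcommand{\sP}{\mathsf P}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ricci}
\DeclareMathOperator{\diag}{diag}
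\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title[Lattice Yang--Mills--Higgs with arbitrary Higgs parameter]{Lattice Yang--Mills--Higgs in the 't Hooft regime\\ with arbitrary Higgs parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the $SO(N)$ lattice Yang--Mills--Higgs model with 't Hooft coupling $\beta$, Higgs parameter $\kappa$ and Higgs mass $m$. Shen, Zhu and Zhu proved functional inequalities and a mass gap, under conditions uniform in $N$, when both $\beta$ and $\kappa$ (or $\kappa/m$) are small. We remove the second restriction. For $\beta$ below an explicit threshold independent of $N$, we prove the log-Sobolev inequality, uniqueness of the infinite volume limit, a mass gap, and large $N$ factorization of Wilson loops and lines. This holds for all $\kappa\ge0$ if the Higgs field is sphere or group valued, and for all $\kappa,m>0$ if it is $\R^N$ valued and $d\ge3$. For the compact targets the decay rate depends only on the dimension $d$, and for the group the admissible range of $\beta$ grows linearly in $\kappa$.

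The main tools are a log-concavity property of the one-link integral, a bound on the maximal correlation of two links, and a bound on the Hessian of the Higgs determinant which for $d\ge3$ is uniform in the mass.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $G=SO(N)$ with $N\ge3$, let $d\ge2$, and let $\Lambda$ be the $d$-dimensional discrete torus of side $L\ge4$. A configuration of the lattice Yang--Mills--Higgs (YMH) model consists of a matrix $Q_e\in G$ for every edge and a Higgs variable $\Phi_x\in M$ for every vertex, where $M\in\{\R^N,\Sp,G\}$. The YMH measure $\mu_\Lambda$ has density proportional to $\exp(\mathcal S)$, with
\begin{equation}\label{e:action}
\mathcal S(Q,\Phi)=N\beta\sum_p\Tr Q_p-N\kappa\sum_{e=(x,y)}|Q_e\Phi_y-\Phi_x|^2-Nm\sum_x|\Phi_x|^2 .
\end{equation}
The sums run over positively oriented plaquettes, positively oriented edges, and vertices. For compact $M$ the last sum is constant. The factors $N$ are those of the 't Hooft scaling, so the natural aim is to find conditions on $(\beta,\kappa,m)$ that do not deteriorate as $N\to\infty$.

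Such conditions were obtained by Shen, Zhu and Zhu \cite{SZZ24} through the Langevin dynamics and the Bakry--\'Emery criterion. They assume the strong coupling condition of \cite{SZZ23},
\[
K_{\YM}:=\tfrac14(N-2)-8(d-1)N|\beta|>0,
\]
and in addition that the Higgs field is weakly coupled. For $M=\R^N$ they require $\kappa/m+2\kappa^2/m^2<K_\YM/N$. For compact $M$ each of their conditions implies $2N|\kappa|<K_\YM$. Under these assumptions they prove the Poincar\'e inequality, the log-Sobolev inequality if $M$ is compact, and a mass gap \cite[Theorems 1.2--1.4]{SZZ24}.

The phase diagram of Fradkin and Shenker \cite{FS79} suggests that at small $\beta$ nothing should be required of $\kappa$. A proof which is uniform in $N$ has two obstacles to overcome. For $M=\R^N$, the Higgs field in a flat gauge field becomes critical as $\kappa/m\to\infty$. For $M=G$ and $\beta=0$, each link is an orthogonal version of the Gross--Witten--Wadia model \cite{GW80,Wad80}, which has a phase transition in $\kappa$ at $N=\infty$, and the Bakry--\'Emery condition fails before that point is reached. We show that the mass gap survives both.

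\subsection{Main results}
In place of $K_\YM$ we use the constant
\[
K_0:=\tfrac14(N-2)-4dN|\beta|\ \ge\ K_\YM .
\]
Consider first $M=\R^N$ with $\kappa,m>0$. Put $c=2d+m/\kappa$, let $\sG=(m/\kappa-\Delta)^{-1}$ be the scalar Green function on $\Z^d$, and set
\begin{equation}\label{e:Theta}
\Theta:=\sG(0,0)+\sG(0,y)-\frac1{2c}-\frac1{4c^2},\qquad |y|=1 .
\end{equation}
We will check in Lemma~\ref{l:Theta} that $\Theta\le\kappa/m$, and that
\begin{equation}\label{e:Theta-bd}
\Theta<0.249\quad(d\ge3),\qquad \Theta\le\tfrac18+\tfrac1{2\pi}\log(1+2\kappa/m)\quad(d=2).
\end{equation}
Our assumption is
\begin{itemize}
\item[(R)] $M=\R^N$, $\kappa,m>0$, and $K_0-\Theta\ge2\delta N$ for some $\delta>0$.
\end{itemize}
This is implied by the assumption of \cite{SZZ24}. For $d\ge3$ and any $N\ge3$, it holds for \emph{all} $\kappa,m>0$ as soon as $K_0\ge0.249$. For $d\ge3$ and $N\ge6$ it follows from $K_\YM>0$ alone, because then $K_0>\frac{(N-2)(d-2)}{8(d-1)}\ge\frac14$.

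\begin{theorem}\label{t:R}
Assume {\rm(R)}. Then $\mu_\Lambda$ converges to a measure $\mu$ as $L\to\infty$. There are $C$ and $L_0$, depending only on $d,\kappa,m,\delta$, such that $\mu$ and all $\mu_\Lambda$ with $L\ge L_0$ satisfy the log-Sobolev inequality
\[
\ent(F^2)\le\frac CN\,\E|\nabla F|^2 .
\]
\end{theorem}

The log-Sobolev inequality for the joint law of $(Q,\Phi)$ and the uniqueness of the limit were not obtained in \cite{SZZ24}, even for small $\kappa/m$.

For the compact targets we assume one of the following.
\begin{itemize}
\item[(S)] $M=\Sp$, $K_0\ge0$, and $\kappa\in\R$ is arbitrary.
\item[(G)] $M=G$, $\kappa\ge0$, and $128\,d\,|\beta|\le\max\{1,7\kappa\}$.
\item[(G$'$)] $M=G$ and $2N|\kappa|\le K_0$.
\end{itemize}
Condition (G) is the main one for the group. We include (G$'$) so that the whole region of \cite{SZZ24} is covered.

\begin{theorem}\label{t:compact}
Assume {\rm(S)}, {\rm(G)} or {\rm(G$'$)}. Then the model on $\Z^d$ has a unique Gibbs measure $\mu$, and $\mu_\Lambda\to\mu$. The measures $\mu$ and $\mu_\Lambda$ satisfy the log-Sobolev inequality with a constant independent of $L$.
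\end{theorem}

In both theorems the Poincar\'e inequality follows, and with it the exponential ergodicity in $L^2(\mu)$ of the Langevin dynamics constructed in \cite[Section 3]{SZZ24}.

For a local observable $F$, let $n_F$ be the number of edge variables on which it depends. Let $V_F$ consist of the endpoints of these edges and of the vertices $x$ such that $F$ depends on $\Phi_x$. Write $d(F,H)$ for the lattice distance between $V_F$ and $V_H$. Observables need not be gauge invariant.

\begin{theorem}[Mass gap]\label{t:gap}
Let $F,H$ be local observables with $d(F,H)\ge1$.

{\rm(1)} Under {\rm(R)} there are $C,\alpha>0$, depending only on $d,\kappa,m,\delta$, such that for smooth $F,H$
\[
|\cov_\mu(F,H)|\le C\ee^{-\alpha d(F,H)}\tn F\,\tn H,\qquad
\tn F:=\sum_e\|\nabla_eF\|_{L^2(\mu)}+\sum_x\|\nabla_xF\|_{L^2(\mu)} .
\]

{\rm(2)} Under {\rm(S)}, {\rm(G)} or {\rm(G$'$)}, for $F,H\in L^2(\mu)$,
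\[
|\cov_\mu(F,H)|\le\frac{6d-1}5\Big(\frac{6d-6}{6d-1}\Big)^{d(F,H)}\sqrt{n_Fn_H\var_\mu(F)\var_\mu(H)} .
\]
\end{theorem}

These rates do not depend on $N$, whereas those given in \cite{SZZ24} do. Taking $\kappa=0$ in (S) gives a mass gap for pure Yang--Mills when $|\beta|\le\frac{N-2}{16dN}$. For $d\ge3$ this is larger than the range $|\beta|<\frac{N-2}{32(d-1)N}$ of \cite{SZZ23}.

For a path $l$ from $x$ to $y$, let $Q_l$ be the ordered product of its edge variables. The Wilson line is $W_l=\Tr(\Phi_x^tQ_l\Phi_y)$. If $x=y$, the Wilson loop is $W_l=\Tr Q_l$.

\begin{theorem}[Large $N$ limit]\label{t:largeN}
Assume one of the four conditions. Set $w_l=W_l/N$ for Wilson loops, and for Wilson lines with $M=G$. Then $\var_\mu(w_l)\le C/N^2$. Set $w_l=W_l$ for Wilson lines with $M\in\{\Sp,\R^N\}$. Then $\var_\mu(w_l)\le C/N$. Here $C$ depends only on $d$ and $l$, and under {\rm(R)} also on $\kappa,m,\delta$. Consequently, with these parameters fixed,
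\[
\lim_{N\to\infty}\Big|\E_\mu\prod_{i=1}^kw_{l_i}-\prod_{i=1}^k\E_\mu w_{l_i}\Big|=0 .
\]
\end{theorem}

In particular sphere valued Wilson lines factorize, contrary to the expectation expressed in \cite[Remark 6.2]{SZZ24}.

The proofs run as follows. For $M=\R^N$ we integrate out $\Phi$, as in \cite{SZZ24}, but we estimate the Hessian of the resulting determinant by Green functions rather than by $1/m$. For compact $M$ we make no use of curvature. The scheme is
\[
\begin{aligned}
\text{log-concavity of the one-link integral}
&\ \Longrightarrow\ \text{one-link covariance in a noisy field}\\
&\ \Longrightarrow\ \text{maximal correlation of two links}\\
&\ \Longrightarrow\ \text{heat-bath gap, mass gap, log-Sobolev.}
\end{aligned}
\]
The first implication concerns only \emph{linear} functions of a link, and the resulting bound holds uniformly across the Gross--Witten--Wadia transition.

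\subsection{Related results, literature, and discussions}

\subsubsection{Fixed $N$}
For a fixed group and a bounded Higgs field, the cluster expansions of Osterwalder and Seiler \cite{OS78,Sei82} give a mass gap for small $\beta$ and every $\kappa$; see also \cite{FS79}. Their expansion parameter is the size of the plaquette term, which here is $N^2|\beta|$. Under complete symmetry breaking they also treat large $\kappa/\beta$ for a fixed group. What is new in Theorems~\ref{t:compact} and \ref{t:gap}(2) is that the region and the rate are independent of $N$. Chatterjee and Yakir \cite{CY25} reached arbitrarily small $\kappa/\beta$ at large $\beta$ for $U(1)$, a regime we do not address. Recent results for pure Yang--Mills include \cite{Nis25} on $U(N)$ in the 't Hooft regime, \cite{PS26} on the log-Sobolev inequality in two dimensions, and \cite{She26} on anisotropic couplings.

\subsubsection{Origin of the tools}
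The disintegration of $\mu_\Lambda$ and the use of the unitary gauge follow \cite{SZZ24}. Domination of the covariant Green function is the diamagnetic bound of \cite{BFS79}. Spectral gaps from pairwise conditional correlations appear in \cite{Pey10,LO25,LL26}. Proposition~\ref{p:heat} is a criterion of this type, in the form of F\"ollmer's covariance estimate \cite{Fol82}. The Gaussian decoupling in Lemma~\ref{l:two} is in the spirit of \cite{BB19}, and the last step of that lemma is a trickle-down argument as in \cite{Opp18}. Lemma~\ref{l:channel} uses stochastic localization \cite{Eld13}. The passage from mixing to the log-Sobolev inequality follows \cite{SZ92,LY93}. The integral representation in Section~\ref{s:one} is due to Kaneko \cite{Kan93}. We have not found its consequences for covariances, or the Hessian bounds of Section~\ref{s:LSI-R}, in the literature.

\subsubsection{What is not proved}
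One would like all the conclusions under the single assumption $K_0>0$. We achieve this for the sphere, and for $M=G$ when $\kappa\ge8/7$. For $M=G$ and smaller $\kappa$ outside (G$'$), our threshold for $\beta$ is smaller by a factor of at most $8$. For $M=\R^N$ and $d\ge3$ we need $K_0\ge0.249$ in order to cover all $\kappa,m$. For $M=\R^N$ and $d=2$ we reach values of $\kappa/m$ exponentially large in $N$, but not all values. Finally, we do not control the dependence of the log-Sobolev constant in Theorem~\ref{t:compact} on $N$ and $\kappa$. In the smaller region of \cite{SZZ24} it is $O(1/N)$.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{s:not} fixes notation. Section~\ref{s:one} contains the one-link estimates. The functional inequalities are proved in Section~\ref{s:LSI}, the mass gap and uniqueness in Section~\ref{s:gap}, and Theorem~\ref{t:largeN} in Section~\ref{s:large}.

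\section{Notation and definitions}\label{s:not}

\subsection{Lattice and geometry}
On real matrices, $\langle A,B\rangle=\Tr(AB^t)$ is the Hilbert--Schmidt product and $|\cdot|$ is its norm. This is the norm in \eqref{e:action} when $M=G$. The operator norm is $\|\cdot\|$. We use the convention $Q_{e^{-1}}=Q_e^{-1}$. The reference measures in \eqref{e:action} are the Haar, uniform and Lebesgue measures.

A tangent vector to the space of gauge fields is a family $X=(X_e)$ of skew-symmetric matrices indexed by positive edges. Its geodesic is $Q_e(t)=\ee^{tX_e}Q_e$, and $|X|^2=\sum_e|X_e|^2$. The Ricci curvature is $\frac14(N-2)$; see \cite{SZZ23}. We write $\nabla_e,\nabla_x$ for the gradients in $Q_e,\Phi_x$, and $\nabla$ for the full gradient. Smooth observables are assumed to have polynomially bounded derivatives.

Two distinct edges are \emph{adjacent} if they lie in a common plaquette. This plaquette is then unique, and every edge has $6(d-1)$ adjacent edges. Let $\dist$ be the corresponding graph distance. The lattice distance between the endpoint sets of $e$ and $f$ is at most $\dist(e,f)$.

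\subsection{Unitary gauge}
Let $M$ be compact. Let $o$ be the first basis vector if $M=\Sp$, and the identity matrix if $M=G$. Put $A_0=2N\kappa\,oo^t$, and let $\widetilde\nu_\Lambda$ be the measure on gauge fields with density proportional to $\exp(\widetilde{\mathcal S})$, where
\[
\widetilde{\mathcal S}(U)=N\beta\sum_p\Tr U_p+\sum_e\langle A_0,U_e\rangle .
\]
Suppose $U\sim\widetilde\nu_\Lambda$, and let $(g_x)$ be i.i.d.\ Haar matrices independent of $U$. Then
\begin{equation}\label{e:gauge}
\Psi(U,g):=\big((g_xU_eg_y^{-1})_{e=(x,y)},\,(g_xo)_x\big)\quad\text{has law }\mu_\Lambda .
\end{equation}
Indeed, $\Psi$ maps the product Haar measure to the reference measure, and $\mathcal S\circ\Psi-\widetilde{\mathcal S}$ is constant.

For a real $N\times N$ matrix $A$, define
\[
\sP_A(\dif U)\propto\ee^{\langle A,U\rangle}\dif U\ \text{ on }SO(N),\qquad
\chi(A):=\sup_{|B|=1}\var_{\sP_A}\langle B,U\rangle\ \le N .
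\]
Under $\widetilde\nu_\Lambda$, the law of one link given all the others is $\sP_A$ for some $A$ with
\begin{equation}\label{e:staple}
\|A-A_0\|\le2(d-1)N|\beta| .
\end{equation}
Throughout, $W_t$ is an $N\times N$ matrix of independent standard Brownian motions.

\section{One-link estimates}\label{s:one}

The goal of this section is the following bound on the covariance of a link in a noisy external field.

\begin{proposition}\label{p:noise}
Assume {\rm(S)}, {\rm(G)} or {\rm(G$'$)}. There is $\tau\ge\max\{N|\beta|,N/(128d)\}$ such that
\[
\tau\,\E\chi(A+W_t)\le\frac1{6d}\qquad\text{whenever }0\le t\le\tau\text{ and }\|A-A_0\|\le(2d-1)\tau .
\]
\end{proposition}

\subsection{The one-link integral}
In this subsection $N\ge1$ is arbitrary. For $x\in[0,\infty)^N$ let
\[
Z_N(x)=\int_{O(N)}\exp\Big(\sum_i\sqrt{x_i}\,U_{ii}\Big)\dif U,\qquad g^N_i=2\,\partial_{x_i}\log Z_N .
\]
By \cite[Theorem 7.4.1]{Mui82}, $Z_N(x)={}_0F_1(N/2;x/4)$. Here and below the hypergeometric functions are those of a real symmetric $N\times N$ matrix argument, written in terms of its eigenvalues. For $\alpha\ge0$ and $\omega>0$ define
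\[
I_{n,\alpha}(x)=\int_{0<\lambda_1<\dots<\lambda_n}\ \prod_{k=1}^n\Big[\lambda_k^\alpha\ee^{-\omega\lambda_k}\prod_{j=1}^N(x_j+\lambda_k)\Big]\prod_{k<l}(\lambda_l-\lambda_k)^4\,\dif\lambda .
\]
The Laguerre case of Kaneko's formula \cite{Kan93} states that
\begin{equation}\label{e:Kaneko}
I_{n,\alpha}(x)/I_{n,\alpha}(0)={}_1F_1\big(-n;\tfrac{N+\alpha}2;-\tfrac\omega2x\big).
\end{equation}
To verify the normalization, integrate by parts against the vector field $(\lambda_k/(x_i+\lambda_k))_k$. This gives, for $I=I_{n,\alpha}$,
\[
2x_i\partial_i^2I+(\alpha+1+\omega x_i)\partial_iI+\sum_{j\ne i}\frac{x_i\partial_iI-x_j\partial_jI}{x_i-x_j}=n\omega I ,
\]
and this system characterizes the right side of \eqref{e:Kaneko} among symmetric analytic functions equal to $1$ at $0$ \cite[Section 7.5]{Mui82}.

Take $\omega=1/(2n)$ and let $n\to\infty$. By dominated convergence in the zonal series, \eqref{e:Kaneko} tends to
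\[
Z_N^\alpha(x):={}_0F_1\big(\tfrac{N+\alpha}2;x/4\big)
\]
locally uniformly on $\mathbb C^N$, and hence with all derivatives. The limit is the same for $I_{n-1,\alpha}$. Note that $Z_N^0=Z_N$.

\begin{lemma}\label{l:Z}
{\rm(a)} The function $\log Z_N$ is concave on $[0,\infty)^N$.

{\rm(b)} For $N\ge2$ we have $g^N_N(x_1,\dots,x_N)\le g^{N-1}_{N-1}(x_2,\dots,x_N)$.

{\rm(c)} The ratio $R=Z_N^4/Z_N$ takes values in $(0,1]$ and is nonincreasing in each variable, and
\[
1-\sum_jg_j^N(x)=\frac{2\,x_1\cdots x_N}{N!\,(N+2)!}\,R(x).
\]
\end{lemma}

\begin{proof}
The integrand of $I_{n,0}$ is jointly log-concave in $(x,\lambda)$ on a convex domain. Pr\'ekopa's theorem therefore gives (a).

As a density in $\lambda$, the integrand is log-supermodular, so it satisfies the FKG inequality \cite{KR80}. Now $\partial_i\log I_{n,\alpha}$ is the mean of the decreasing function $\sum_k(x_i+\lambda_k)^{-1}$. It therefore decreases when the density is multiplied by an increasing function. The choice $\prod_k(x_1+\lambda_k)$ gives (b). The choice $\prod_k\lambda_k^4$ gives $\partial_i\log R\le0$, and $R(0)=1$.

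Next integrate by parts against the vector field $(1,\dots,1)$. The only boundary term comes from $\lambda_1=0$, so
\[
\sum_j\partial_jI_{n,0}(x)=n\omega I_{n,0}(x)-x_1\cdots x_N\,I_{n-1,4}(x).
\]
The Laguerre--Selberg integral is
\[
\int_{\R_+^n}\prod_k\lambda_k^a\ee^{-\lambda_k}\prod_{k<l}(\lambda_l-\lambda_k)^4\,\dif\lambda=\prod_{j=0}^{n-1}\tfrac12\Gamma(a+1+2j)\Gamma(3+2j).
\]
It gives
\[
\frac{I_{n-1,4}(0)}{I_{n,0}(0)}=\omega^{N+1}\frac{2n\,(2n+N)!}{N!\,(N+2)!\,(2n)!}\ \longrightarrow\ \frac1{N!\,(N+2)!} .
\]
Dividing by $I_{n,0}(x)$ and letting $n\to\infty$ proves (c).
\end{proof}

Let $A$ have singular values $s_1\ge\dots\ge s_N$, and put $x_i=s_i^2$ and $g_i=g_i^N(x)$. Since $\log Z_N$ is symmetric and concave, $g_1\le\dots\le g_N$. Let $\widehat\sP_A$ be the analogue of $\sP_A$ on $O(N)$, and set
\[
\gamma(A)=g_N,\qquad r(A)=\E_{\widehat\sP_A}\det U .
\]
We write $A'$ for $A$ with its first row deleted.

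\begin{lemma}\label{l:cov}
For $N\ge2$ the following hold.

{\rm(a)} $\chi(A)\le2\gamma(A)/(1+r(A))$.

{\rm(b)} $\gamma(A)\le1/s_N$, and for every $u>0$,
\[
\gamma(A)\le\frac1{N-1}\Big(1+\frac{|A'|^2}{(N-1)u}\Big)^{1/2}+\frac{2\det(A'A'^t+u)}{(N-1)!\,(N+1)!} .
\]

{\rm(c)} $r(A)\ge0$ if $\det A>0$, and in general $|r(A)|\le\det(A'A'^t)^{1/2}/(N-1)!$.
\end{lemma}

\begin{proof}
(a) We claim that $\var_{\widehat\sP_A}\langle B,U\rangle\le\gamma(A)|B|^2$. By invariance we may take $A=\diag(s)$. Let $S_t=(A+tB)(A+tB)^t$, and let $B_i$ be the rows of $B$. The spectrum of $S_t$ majorizes its diagonal. Hence Lemma~\ref{l:Z}(a) gives
\[
\log\int_{O(N)}\ee^{\langle A+tB,U\rangle}\dif U\le\log Z_N\big(((S_t)_{ii})_i\big)\le\log Z_N(x)+\tfrac12\sum_ig_i\big(2ts_iB_{ii}+t^2|B_i|^2\big).
\]
Equality holds at $t=0$, so comparing second derivatives proves the claim. The measure $\sP_A$ is $\widehat\sP_A$ conditioned on an event of probability $(1+r(A))/2$, and (a) follows.

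(b) Let $m_i=s_ig_i$. This is the mean of $U_{ii}$ under $\widehat\sP_{\diag(s)}$, so $m_i\le1$, which is the first bound. As a function of $s$, $\log Z_N$ is symmetric and convex, so $m_1\ge\dots\ge m_N$. Lemma~\ref{l:Z}(c) gives $\sum_jg_j\le1$, whence $m_N\sum_js_j^{-1}\le1$. Therefore
\[
g_N\le\frac1N\Big(\frac{\bar x}{x_N}\Big)^{1/2},\qquad\bar x:=\frac1N\sum_jx_j .
\]
Write $x+v=(x_j+v)_j$. By Lemma~\ref{l:Z}(c) and $\partial_jg_N^N=\partial_Ng_j^N$,
\[
\frac{\dif}{\dif v}g_N^N(x+v)=\partial_N\sum_jg_j^N(x+v)\ge-\frac{2\prod_{j<N}(x_j+v)}{N!\,(N+2)!}\ge-\frac{2}{N!\,(N+2)!}\frac{\dif}{\dif v}\prod_{j\le N}(x_j+v).
\]
Integrate over $[0,u]$ and apply the previous bound at $x+u$. This yields
\[
g_N^N(x)\le\frac1N\Big(1+\frac{\bar x}u\Big)^{1/2}+\frac{2\prod_j(x_j+u)}{N!\,(N+2)!} .
\]
Use this in dimension $N-1$ for $(x_2,\dots,x_N)$, together with Lemma~\ref{l:Z}(b). By interlacing, $x_{j+1}$ is at most the $j$-th largest eigenvalue of $A'A'^t$. This proves (b).

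(c) For $\det A\ne0$ we have $r(A)=\sgn(\det A)\,r(\diag(s))$. We show by induction on $N$ that
\begin{equation}\label{e:r}
0\le r(\diag(s))\le m_1\frac{s_2\cdots s_N}{(N-1)!}\le\frac{s_1\cdots s_N}{N!} .
\end{equation}
The last inequality holds because $g_1\le1/N$. For $N=1$ we have $r=m_1=\tanh s_1$.

For $N\ge2$, condition on the first row $(v_1,v')$ of $U$. Then $U=\diag(1,U')V$, where $V\in SO(N)$ is a fixed matrix with that first row. Let $V'$ be the lower right $(N-1)\times(N-1)$ block of $V$. It satisfies $\det V'=v_1$ and $V'^tV'=I-v'v'^t$. The conditional law of $U'\in O(N-1)$ is $\widehat\sP_{A''}$ with $A''=\diag(s_2,\dots,s_N)V'^t$.

The singular values of $A''$ depend only on $v'$, and $\det A''=v_1s_2\cdots s_N$. Hence the first row has density $\ee^{s_1v_1}$ times a function of $v'$. By the induction hypothesis,
\[
\E[\det U\mid v]=\sgn(v_1)\varrho(v'),\qquad0\le\varrho(v')\le|v_1|\frac{s_2\cdots s_N}{(N-1)!} .
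\]
Averaging over the sign of $v_1$ gives $r=\E[\tanh(s_1|v_1|)\varrho(v')]$ and $m_1=\E[\tanh(s_1|v_1|)|v_1|]$. This proves \eqref{e:r}. Now (c) follows from $m_1\le1$ and interlacing.
\end{proof}

\subsection{Averaging over the noise}

\begin{lemma}\label{l:small}
Suppose that the rows $2,\dots,N$ of $A$ have norm at most $\sigma$, and that $\sigma^2+Nt\le\varepsilon N^2/\ee^2$ with $\varepsilon<1$. Then for every $r_0\in(0,1)$,
\[
\E\chi(A+W_t)\le\frac2{1-r_0}\Big(\frac1{(N-1)\sqrt{1-\varepsilon}}+\frac{\ee^2}{\pi N^2(N+1)}\Big)+\frac{\ee^2\varepsilon^{N-1}}{2\pi r_0^2} .
\]
\end{lemma}

\begin{proof}
Let $\theta=A+W_t$, $y=N^2/\ee^2$ and $u=(1-\varepsilon)y$. The rows of $\theta'$ are independent, and each has mean square norm at most $\varepsilon y$. By Hadamard's inequality,
\[
\E\det(\theta'\theta'^t+u)\le y^{N-1},\qquad\E\det(\theta'\theta'^t)\le(\varepsilon y)^{N-1}.
\]
Stirling's bound gives $y^{N-1}/(N-1)!^2\le\ee^2/(2\pi N)$. Lemma~\ref{l:cov}(b),(c) and Jensen's inequality now give
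\[
\E\gamma(\theta)\le\frac1{(N-1)\sqrt{1-\varepsilon}}+\frac{\ee^2}{\pi N^2(N+1)},\qquad\E\,r(\theta)^2\le\frac{\ee^2\varepsilon^{N-1}}{2\pi N} .
\]
Use Lemma~\ref{l:cov}(a) where $|r(\theta)|\le r_0$, and $\chi\le N$ elsewhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:noise}]
\textbf{Step 1. Condition (S).}
In Lemma~\ref{l:small} take $r_0=1/N$ and $\varepsilon=\varepsilon_0(N-2)/N$, and use $(1-2/N)^{N-1}\le\ee^{-2}$. If $\ee^2(\sigma^2+Nt)\le\varepsilon_0N(N-2)$, we obtain
\[
(N-2)\,\E\chi(A+W_t)\le\Xi(\varepsilon_0):=\frac{2N(N-2)}{(N-1)^2\sqrt{1-\varepsilon_0}}+\frac{2\ee^2(N-2)}{\pi N(N^2-1)}+\frac{N^2(N-2)}{2\pi}\varepsilon_0^{N-1}.
\]
At $\varepsilon_0=0.3$ the three terms are at most $2.14$, $0.2$, $0.14$ for $N\le4$, and at most $2.4$, $0.12$, $0.1$ for $N\ge5$. At $\varepsilon_0=\frac12$ they are at most $2.83$, $0.2$, $0.75$ for all $N$. Thus $\Xi(0.3)\le\frac83$ and $\Xi(\frac12)\le4$.

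Under (S), take $\tau=(N-2)/(16d)$. The matrix $A_0$ is supported on the first row, so we may take $\sigma=(2d-1)\tau$. Then
\begin{equation}\label{e:03}
\frac{\ee^2(\sigma^2+N\tau)}{N(N-2)}\le\ee^2\Big(\frac1{64}+\frac3{64d}+\frac1{256d^2}\Big)\le\frac{41\ee^2}{1024}<0.3 .
\end{equation}
Hence $\tau\E\chi\le\frac1{16d}\cdot\frac83=\frac1{6d}$.

\textbf{Step 2. $M=G$, $|\kappa|\le1/7$ and $128d|\beta|\le1$.}
Take $\tau=N/(128d)$ and $\sigma=(\frac27+\frac1{64})N$. Since $\ee^2\big((\frac27+\frac1{64})^2+\frac1{256}\big)<0.7$, Lemma~\ref{l:small} applies with $\varepsilon=0.7$ and $r_0=\frac12$. It gives
\[
N\E\chi\le\frac{4N}{(N-1)\sqrt{0.3}}+\frac{4\ee^2}{\pi N(N+1)}+\frac{2\ee^2}\pi N(0.7)^{N-1}.
\]
The right side decreases in $N\ge3$ and is less than $19$ at $N=3$. Hence $\tau\E\chi\le\frac{19}{128d}<\frac1{6d}$.

\textbf{Step 3. Condition (G) with $\ell:=7\kappa\ge1$.}
Take $\tau=\ell N/(128d)$, so that $\sqrt\tau\le\sqrt{\ell N}/16$. The variable $\max_{|v|=1}\langle v,-W_1v\rangle$ is a $1$-Lipschitz function of $W_1$. Its mean is at most $\sqrt{2N}$ by the Sudakov--Fernique inequality. By Gaussian concentration, outside an event of probability $\ee^{-\ell N/2}$ every unit vector $v$ satisfies
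\[
\langle v,(A+W_t)v\rangle\ge\frac{2\ell N}7-\frac{\ell N}{64}-\sqrt\tau\big(\sqrt{2N}+\sqrt{\ell N}\big)\ge\Big(\frac27-\frac1{64}-\frac{1+\sqrt2}{16}\Big)\ell N\ge\frac{\ell N}9 .
\]
In that case $A+W_t$ has positive determinant and its least singular value is at least $\ell N/9$. Lemma~\ref{l:cov} then gives $\chi\le18/(\ell N)$. Therefore
\[
\ell N\,\E\chi\le18+\ell N^2\ee^{-\ell N/2}\le18+16\ee^{-2}<21,
\]
and $\tau\E\chi\le\frac{21}{128d}<\frac1{6d}$.

\textbf{Step 4. Condition (G$'$).}
Here $|\kappa|<1/8$, so by Step 2 we may assume $128d|\beta|>1$. Take $\tau=N|\beta|$, and write $\tau=p(N-2)/(16d)$ with $p\le1$. We may take $\sigma=(1-p)\frac{N-2}4+(2d-1)\tau$. The quantity $\sigma^2+N\tau$ is convex in $p$. By \eqref{e:03} and $\ee^2/16<\frac12$, Step 1 applies with $\varepsilon_0=\frac12(1-p)+0.3p$. Since $\Xi$ is convex,
\[
\tau\E\chi\le\frac p{16d}\Big(4(1-p)+\frac83p\Big)\le\frac1{6d}.\qedhere
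\]
\end{proof}

\section{Functional inequalities}\label{s:LSI}

\subsection{Log-Sobolev inequality for $M=\R^N$}\label{s:LSI-R}
We begin with the Wilson action. The next lemma improves the constant $8(d-1)$ of \cite[Lemma 4.1]{SZZ23}.

\begin{lemma}\label{l:Wilson}
For all $Q$ and $X$ we have $|\Hess(\sum_p\Tr Q_p)(X,X)|\le4d|X|^2$.
\end{lemma}

\begin{proof}
Along the geodesic, $X_e=\dot Q_eQ_e^{-1}$ is constant in time for both orientations of $e$. For a plaquette $e_1e_2e_3e_4$, write $Q_i=Q_{e_i}$ and $Y_i=X_{e_i}-X_{e_{i-1}^{-1}}$, with cyclic indices. Then $\frac{\dif}{\dif t}(Q_{i-1}Q_i)=Q_{i-1}Y_iQ_i$.

Differentiate $\Tr Q_p$ once using the grouping $(Q_1Q_2)(Q_3Q_4)$, and a second time using the grouping $(Q_2Q_3)(Q_4Q_1)$. This produces four traces. Each contains one of $Y_2,Y_4$, one of $Y_1,Y_3$, and otherwise only orthogonal matrices. Hence
\[
\Big|\frac{\dif^2}{\dif t^2}\Tr Q_p\Big|\le(|Y_2|+|Y_4|)(|Y_1|+|Y_3|)\le\sum_i|Y_i|^2 .
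\]
Up to sign, each $Y_i$ is a difference $X_e-X_f$ for two perpendicular edges leaving the same vertex, and each such pair occurs in one plaquette. For the $2d$ edges leaving a vertex, $\sum_{\{e,f\}}|X_e-X_f|^2\le2d\sum_e|X_e|^2$. Summing over vertices counts every edge twice.
\end{proof}

Put $a=m/\kappa$, $c=2d+a$ and $\phi=\sqrt{2N\kappa}\,\Phi$. Define
\[
(D\phi)_e=Q_e\phi_y-\phi_x\quad(e=(x,y)\text{ positive}),\qquad(\cA\phi)_x=\sum_{y:\,|y-x|=1}Q_{(x,y)}\phi_y .
\]
Given $Q$, the field $\phi$ is centred Gaussian with covariance $\cG=(a+D^*D)^{-1}=(c-\cA)^{-1}$. We write $\E_Q,\cov_Q,\var_Q,\ent_Q$ for this conditional law. The marginal $\nu$ of $Q$ has density proportional to $\ee^{\cW}$, where
\[
\cW=N\beta\sum_p\Tr Q_p+\tfrac12\log\det\cG .
\]
Let $\sG_\Lambda$ be the scalar Green function of the torus. The expansion $\cG=\sum_kc^{-k-1}\cA^k$ shows that the $N\times N$ blocks of $\cG$ satisfy
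\begin{equation}\label{e:dia}
\|\cG_{xy}\|\le\sG_\Lambda(x,y)\le a^{-1}(2d/c)^{|x-y|}.
\end{equation}
Define $\Theta_\Lambda$ by \eqref{e:Theta} with $\sG_\Lambda$ in place of $\sG$. Then $\Theta_\Lambda\to\Theta$ as $L\to\infty$.

Let $\dot\cA$ be the derivative of $\cA$ in the direction $X$, and set
\[
\ell_X=\tfrac12\langle\phi,\dot\cA\phi\rangle=\sum_{e=(x,y)}\langle\phi_x,X_eQ_e\phi_y\rangle .
\]
We have $|\dot\cA|^2=2|X|^2$, and for every smooth $F$,
\begin{equation}\label{e:der}
\partial_X\E_QF=\E_Q\partial_XF+\cov_Q(F,\ell_X).
\end{equation}

\begin{lemma}\label{l:det}
For all $Q$ and $X$ we have $\Hess(\frac12\log\det\cG)(X,X)\le\Theta_\Lambda|X|^2$.
\end{lemma}

\begin{proof}
For $e=(x,y)$ write $\psi_e=Q_e\phi_y$. Let $\mathsf g_0$ and $\mathsf g_1$ be the values of $\sG_\Lambda$ at distance $0$ and $1$. Differentiating the Gaussian integral twice gives
\begin{equation}\label{e:hess}
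\Hess(\tfrac12\log\det\cG)(X,X)=\var_Q\ell_X-\sum_e\E_Q\langle X_e\phi_x,X_e\psi_e\rangle .
\end{equation}
Let $\epsilon=1/(2c)$. Then $\widetilde\cG=\cG-\epsilon$ is nonnegative, and $D\widetilde\cG D^*\le D\cG D^*\le1$. By Wick's formula,
\[
\var_Q\ell_X=\tfrac12\Tr\big((\cG\dot\cA)^2\big)=\tfrac12|\widetilde\cG^{1/2}\dot\cA\widetilde\cG^{1/2}|^2+\epsilon\Tr(\dot\cA\cG\dot\cA)-\epsilon^2|X|^2 .
\]

Put $(J\phi)_e=\frac12X_e(\phi_x+\psi_e)$. Skew-symmetry of $X_e$ gives $\ell_X=-\langle D\phi,J\phi\rangle$, that is, $\dot\cA=-(D^*J+J^*D)$. So the first term is at most
\[
2|\widetilde\cG^{1/2}D^*J\widetilde\cG^{1/2}|^2\le2\Tr(J\widetilde\cG J^*)=2\E_Q|J\phi|^2-\epsilon|X|^2 .
\]

For the second term, note that $\sum_{x'\sim y}\sG_\Lambda(x,x')=c\,\mathsf g_1$ whenever $x$ is a neighbour of $y$. With \eqref{e:dia} this gives
\[
\Tr(\dot\cA\cG\dot\cA)\le\sum_y\sum_{x,x'\sim y}|X_{(x,y)}|\,|X_{(x',y)}|\,\sG_\Lambda(x,x')\le2c\,\mathsf g_1|X|^2 .
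\]

Finally,
\[
2\E_Q|(J\phi)_e|^2-\E_Q\langle X_e\phi_x,X_e\psi_e\rangle=\tfrac12\E_Q\big(|X_e\phi_x|^2+|X_e\psi_e|^2\big)\le\mathsf g_0|X_e|^2 .
\]
Inserting these bounds in \eqref{e:hess} gives $(\mathsf g_0+\mathsf g_1-\epsilon-\epsilon^2)|X|^2=\Theta_\Lambda|X|^2$.
\end{proof}

\begin{lemma}\label{l:Theta}
We have $\Theta\le\kappa/m$ and $\Theta_\Lambda\le\kappa/m$, and \eqref{e:Theta-bd} holds.
\end{lemma}

\begin{proof}
The first claim follows from $\sum_y\sG(0,y)=1/a$ and its analogue on the torus. By the walk expansion, $\Theta$ is a power series in $1/c$ with nonnegative coefficients. For $d\ge3$ it is therefore at most its value at $a=0$. This value is $\frac{4u_d-3}{4d}-\frac1{16d^2}$, where
\[
u_d=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\Big(1-\frac1d\sum_i\cos k_i\Big)^{-1}\dif k .
\]
Averaging over triples of coordinates and applying Jensen's inequality gives $u_d\le u_3$, and $u_3=1.51638\ldots$ by \cite{Wat39}. Hence $\Theta\le\frac{0.7664}d-\frac1{16d^2}<0.249$.

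For $d=2$, the bound $\binom{2k}k^2\le16^k/(\pi k)$ gives $c\,\sG(0,0)\le1+\frac1\pi\log(1+2/a)$. Combine this with $4\sG(0,y)=c\,\sG(0,0)-1$ and $c\ge4$.
\end{proof}

Under (R), Lemmas~\ref{l:Wilson} and \ref{l:det} show that for $L\ge L_0$,
\begin{equation}\label{e:BE}
\Ric-\Hess\cW\ge K:=\delta N .
\end{equation}
We use \eqref{e:BE} through the following consequence of displacement convexity; see \cite{CMS06} and \cite[Theorem 23.14]{Vil09}. Let $h$ be a smooth positive probability density with respect to $\nu$. Let $Q\mapsto\exp_Q(T(Q))$ be the optimal transport from $h\nu$ to $\nu$ for the quadratic cost, along minimizing geodesics. Then
\begin{equation}\label{e:HWI}
\ent_\nu(h)\le-\int\partial_Th\,\dif\nu-\frac K2\int|T|^2h\,\dif\nu .
\end{equation}

\begin{proposition}\label{p:LSI-R}
Assume {\rm(R)} and $L\ge L_0$, and let $s=\min\{\frac a{4\pi d},\frac{Ka^2}4\}$. Then
\[
\ent_{\mu_\Lambda}(F^2)\le\frac4K\sum_e\E|\nabla_eF|^2+\frac{1+s^{-1}}{Nm}\sum_x\E|\nabla_xF|^2 .
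\]
\end{proposition}

\begin{proof}
We may assume that $F$ is bounded below by a positive constant and that $\E F^2=1$. With $h=\E_QF^2$ we have $\ent(F^2)=\E_\nu\ent_Q(F^2)+\ent_\nu(h)$. Since $\cG\le1/a$, the Gaussian log-Sobolev inequality gives
\[
\ent_Q(F^2)\le\frac1{Nm}\sum_x\E_Q|\nabla_xF|^2 .
\]

Fix $Q$ and take $X=T(Q)$ in \eqref{e:der}. The first term there satisfies
\[
|\E_Q\partial_TF^2|\le\frac4K\sum_e\E_Q|\nabla_eF|^2+\frac K4|T|^2h .
\]
For the second term, the key point is that the geodesics are minimizing, so $\|T_e\|\le\pi$ for every $e$. Hence the eigenvalues $\sigma_i$ of $\cG^{1/2}\dot\cA\cG^{1/2}$ satisfy $|\sigma_i|\le2\pi d/a\le1/(2s)$. They also satisfy $\sum_i\sigma_i^2\le2|T|^2/a^2$. It follows that
\[
\log\E_Q\ee^{-s(\ell_T-\E_Q\ell_T)}=\frac12\sum_i\big(s\sigma_i-\log(1+s\sigma_i)\big)\le\frac{s^2|T|^2}{a^2} .
\]
The variational formula for the entropy then gives
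\[
-\cov_Q(F^2,\ell_T)\le\frac1s\ent_Q(F^2)+\frac K4|T|^2h .
\]
The terms containing $|T|^2$ cancel in \eqref{e:HWI}. We are left with
\[
\ent_\nu(h)\le\frac4K\sum_e\E|\nabla_eF|^2+\frac1s\E_\nu\ent_Q(F^2).\qedhere
\]
\end{proof}

Since $K=\delta N$, this is the inequality of Theorem~\ref{t:R} for $\mu_\Lambda$. It passes to the limit $\mu$, whose existence is proved in Section~\ref{s:gap-R}. In the range of \cite{SZZ24} no restriction on $L$ is needed, because $\Theta_\Lambda\le\kappa/m$.

\subsection{Log-Sobolev inequality for $M\in\{\Sp,G\}$}\label{s:LSI-c}
Assume (S), (G) or (G$'$), and let $\tau$ be as in Proposition~\ref{p:noise}. Set
\[
\eta=\frac1{6d},\qquad\rho=\frac\eta{1-\eta}=\frac1{6d-1},\qquad q=6(d-1)\rho<1 .
\]
We work in the unitary gauge. For a finite set $B$ of edges, $\E_B,\cov_B,\var_B$ refer to the conditional law of the links in $B$, given arbitrary values of the remaining links. The lattice may be a torus or $\Z^d$.

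\begin{lemma}\label{l:channel}
Let $A$ satisfy \eqref{e:staple}, and let $U\sim\sP_A$ be independent of $W$. For $0<b\le\tau$ and $f\in L^2(\sP_A)$,
\[
\var\big(\E[f(U)\mid bU+W_b]\big)\le\eta\var f(U).
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is bounded and centred. Let $\theta_t=tU+W_t$. Because $|U|^2=N$ is constant, the law of $U$ given $(\theta_s)_{s\le t}$ is $\sP_{A+\theta_t}$. By the filtering equation, the martingale $\E[f(U)\mid\theta_t]$ has quadratic variation with density
\[
|\cov_{\sP_{A+\theta_t}}(f,U)|^2\le\chi(A+\theta_t)\,\E[f(U)^2\mid\theta_t].
\]
The variance in question is therefore at most
\[
\int_0^b\E\big[\chi(A+tU+W_t)f(U)^2\big]\dif t .
\]
Condition on $U$. Since $\|A+tU-A_0\|\le(2d-1)\tau$, Proposition~\ref{p:noise} applies and gives the claim.
\end{proof}

\begin{lemma}\label{l:two}
Let $e\ne f$, and condition on all the other links. The maximal correlation
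\[
\rho_*:=\sup\big\{\E[F(U_e)H(U_f)]:\ \E F=\E H=0,\ \E F^2=\E H^2=1\big\}
\]
is at most $\rho$ if $e$ and $f$ are adjacent, and is zero otherwise.
\end{lemma}

\begin{proof}
If $e,f$ are not adjacent, or if $\beta=0$, the two links are independent. Otherwise put $b=N|\beta|$. The joint density is proportional to
\[
\exp\big(\langle A_1,U_e\rangle+\langle A_2,U_f\rangle+b\langle U_e,OU_f\rangle\big)
\]
for some matrices $A_1,A_2$ and a linear isometry $O$ of the space of matrices. It is bounded above and below, so $\rho_*<1$.

Let $Z=b(U_e+OU_f)+W_b$, with $W$ independent of the links. The density of $Z$ given the links contains the factor $\exp(-b\langle U_e,OU_f\rangle)$, and its other factors involve at most one link each. Hence $U_e$ and $U_f$ are independent given $Z$.

Given $U_f$, the link $U_e$ has a law $\sP_A$ with $A$ as in \eqref{e:staple}, and observing $Z$ amounts to observing $bU_e+W_b$. Also $\E[F\mid Z,U_f]=\E[F\mid Z]$. Apply Lemma~\ref{l:channel} conditionally on $U_f$ and integrate:
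\[
\|\E[F\mid Z]\|_2^2-\|\E[F\mid U_f]\|_2^2\le\eta\big(1-\|\E[F\mid U_f]\|_2^2\big).
\]
Thus $\|\E[F\mid Z]\|_2^2\le\eta+(1-\eta)\rho_*^2$, and by symmetry the same bound holds for $H$. Since $\E[FH]=\E\big[\E[F\mid Z]\,\E[H\mid Z]\big]$, we obtain $\rho_*\le\eta+(1-\eta)\rho_*^2$. Equivalently,
\[
(1-\rho_*)\big(\eta-(1-\eta)\rho_*\big)\ge0 .
\]
As $\rho_*<1$, this gives $\rho_*\le\rho$.
\end{proof}

Let $\Pi_e=1-\E_{\{e\}}$, which is an orthogonal projection. The heat-bath Dirichlet form is $\mathcal D_B(F)=\sum_{e\in B}\E_B(\Pi_eF)^2$.

\begin{proposition}\label{p:heat}
Let $k\ge0$. If $F$ and $H$ depend on sets of edges at distance at least $k$, then
\[
|\cov_B(F,H)|\le\frac{q^k}{1-q}\,\mathcal D_B(F)^{1/2}\mathcal D_B(H)^{1/2}.
\]
In particular $\var_B(F)\le\mathcal D_B(F)/(1-q)$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Two projections.}
We claim that for $e\ne f$ in $B$ and any $u$,
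\begin{equation}\label{e:angle}
\langle\Pi_eu,\Pi_fu\rangle\ge-\rho\,\mathbf 1_{\{e,f\text{ adjacent}\}}\|\Pi_eu\|_2\|\Pi_fu\|_2 .
\end{equation}
By Cauchy--Schwarz it suffices to prove this conditionally on all the other links, and we may take $u$ centred. Let $\mathcal X$ and $\mathcal Y$ be the spaces of centred functions of $U_e$ and of $U_f$, with projections $P_{\mathcal X}$ and $P_{\mathcal Y}$. The sum $\mathcal X+\mathcal Y$ is closed because $\rho_*<1$. The component of $u$ orthogonal to this sum is fixed by $\Pi_e$ and $\Pi_f$. It contributes a nonnegative amount to the left side, so we may discard it.

Let then $u=u_1+u_2$ with $u_1\in\mathcal X$ and $u_2\in\mathcal Y$. Put $v=\Pi_fu=u_2-P_{\mathcal X}u_2$ and $S=P_{\mathcal Y}P_{\mathcal X}P_{\mathcal Y}$, so that $0\le S\le\rho_*^2$. We have $\|v\|_2^2=\langle u_2,(1-S)u_2\rangle$ and $P_{\mathcal Y}v=(1-S)u_2$. Hence
\[
\|v-P_{\mathcal Y}v\|_2^2=\langle u_2,S(1-S)u_2\rangle\le\rho_*^2\|v\|_2^2 .
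\]
Since $\Pi_eu$ is orthogonal to $\mathcal Y$, Lemma~\ref{l:two} gives \eqref{e:angle}.

\textbf{Step 2. The Poisson equation.}
The conditional law on $B$ has a density bounded above and below, so $\sum_{e\in B}\Pi_e$ is invertible on centred functions. Let $u$ solve $\sum_{e\in B}\Pi_eu=F-\E_BF$. Pair this equation with $\Pi_eu$ and use \eqref{e:angle}:
\[
\|\Pi_eu\|_2\le\|\Pi_eF\|_2+\sum_f\mathsf R_{ef}\|\Pi_fu\|_2 ,
\]
where $\mathsf R$ is $\rho$ times the adjacency matrix of $B$. Since $\|\mathsf R\|\le q$, we may iterate. This gives
\[
|\cov_B(F,H)|=\Big|\sum_e\langle\Pi_eu,\Pi_eH\rangle\Big|\le\sum_{j\ge0}\sum_{e,f}(\mathsf R^j)_{ef}\|\Pi_eH\|_2\|\Pi_fF\|_2 .
\]
The terms with $j<k$ vanish, and the claim follows.
\end{proof}

\begin{proposition}\label{p:LSI-c}
The measures $\mu_\Lambda$ satisfy the log-Sobolev inequality with a constant depending only on $N,d,\beta,\kappa$.
\end{proposition}

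\begin{proof}
In this proof $C$ may depend on $N,d,\beta,\kappa$. Under any $\E_B$, the marginal of one link has a density between $1/C$ and $C$. By the Holley--Stroock principle it satisfies the log-Sobolev and Poincar\'e inequalities with constant $C$. Proposition~\ref{p:heat} then gives
\begin{equation}\label{e:PB}
\var_B(F)\le C\sum_{f\in B}\E_B|\nabla_fF|^2 .
\end{equation}

Fix $B$ and $e\notin B$. Let $h$ be a component of $\nabla_e\widetilde{\mathcal S}$, and put $B_k=\{f\in B:\dist(e,f)<k\}$. For $f\notin B_k$, Proposition~\ref{p:heat} yields
\[
|\nabla_f\E_{B_k}h|=\big|\E_{B_k}\nabla_fh+\cov_{B_k}(h,\nabla_f\widetilde{\mathcal S})\big|\le Cq^{\dist(e,f)}.
\]
Therefore $h_k:=\E_{B_k}h-\E_{B_{k+1}}h$ satisfies $\|h_k\|_\infty\le C(k+1)^dq^k$. As $\E_{B_{k+1}}h_k=0$,
\[
|\E_{B_{k+1}}[F^2h_k]|\le2\|h_k\|_\infty(\E_{B_{k+1}}F^2)^{1/2}(\var_{B_{k+1}}F)^{1/2}.
\]
Now $\cov_B(F^2,h)=\sum_k\E_B[F^2h_k]$. Using \eqref{e:PB} on $B_{k+1}$ and Cauchy--Schwarz, we get
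\[
\cov_B(F^2,h)^2\le C\,\E_BF^2\sum_fq^{\dist(e,f)/2}\,\E_B|\nabla_fF|^2 .
\]
Since $\nabla_e\E_BF^2=2\E_B[F\nabla_eF]+\cov_B(F^2,\nabla_e\widetilde{\mathcal S})$, it follows for $F>0$ that
\begin{equation}\label{e:sweep}
\big|\nabla_e(\E_BF^2)^{1/2}\big|^2\le C\sum_fq^{\dist(e,f)/2}\,\E_B|\nabla_fF|^2 .
\end{equation}

Enumerate the edges of $\Lambda$ as $e_1,e_2,\dots$. Put $B^i=\{e_1,\dots,e_i\}$ and $F_i=(\E_{B^i}F^2)^{1/2}$, with $F_0=F$. Among the links in $B^i$, the function $F_{i-1}$ depends only on $U_{e_i}$. The chain rule for entropy, the one-link inequality and \eqref{e:sweep} give
\[
\ent_{\widetilde\nu_\Lambda}(F^2)=\sum_i\E\,\ent_{B^i}(F_{i-1}^2)\le C\sum_i\E|\nabla_{e_i}F_{i-1}|^2\le C\,\E|\nabla F|^2 .
\]
By tensorization, the inequality holds for the pair $(U,g)$ in \eqref{e:gauge}. The map $\Psi$ is Lipschitz with a constant depending only on $d$, so the inequality holds for $\mu_\Lambda$.
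\end{proof}

\section{Mass gap and uniqueness}\label{s:gap}

\subsection{The case $M=\R^N$}\label{s:gap-R}
Assume (R) and $L\ge L_0$. The constants $C,c_1>0$ below depend only on $d,\kappa,m,\delta$. We identify an edge with its midpoint when measuring lattice distances. Let $\cL=\Delta+\nabla\cW\cdot\nabla$ and $P_t=\ee^{t\cL}$.

\begin{proof}[Proof of Theorem~\ref{t:gap}(1), and of the convergence in Theorem~\ref{t:R}]
\textbf{Step 1. A weighted gradient bound.}
Ornstein--Uhlenbeck interpolation and \eqref{e:dia} give
\begin{equation}\label{e:gauss}
|\cov_Q(F,H)|\le\sum_{x,y}\sG_\Lambda(x,y)\big(\E_Q|\nabla_{\phi_x}F|^2\big)^{1/2}\big(\E_Q|\nabla_{\phi_y}H|^2\big)^{1/2}.
\end{equation}
If $X$ is supported on one edge, the gradient of $\ell_X$ in $\phi$ is supported on its endpoints, and each of its two components has $L^2$ norm at most $a^{-1/2}|X|$. By \eqref{e:hess} and \eqref{e:gauss}, the $(e,f)$ block of $\Hess\cW$ for $e\ne f$ has norm at most $CN\ee^{-c_1|e-f|}$.

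Let $w_e>0$ be weights with $|\log w_e-\log w_f|\le\alpha|e-f|$, and put $\Gamma_w(u,u')=\sum_ew_e^2\langle\nabla_eu,\nabla_eu'\rangle$ and $\Gamma_w(u)=\Gamma_w(u,u)$. With $v_e=w_e\nabla_eu$, Bochner's formula on the product manifold gives
\[
\tfrac12\cL\Gamma_w(u)-\Gamma_w(u,\cL u)\ge\sum_{e,f}\frac{w_e}{w_f}(\Ric-\Hess\cW)(v_e,v_f).
\]
By Schur's test, replacing $w_e/w_f$ by $1$ changes the right side by at most
\[
CN\sup_e\sum_f(\ee^{\alpha|e-f|}-1)\ee^{-c_1|e-f|}\,|v|^2 .
\]
Choose $\alpha<c_1/2$, independent of $N$ and $L$, so that this is at most $\frac K2|v|^2$. Then \eqref{e:BE} and the usual semigroup interpolation give
\begin{equation}\label{e:weighted}
\Gamma_w(P_tu)\le\ee^{-Kt}P_t\Gamma_w(u).
\end{equation}

\textbf{Step 2. Decay of correlations.}
Let $\bar F=\E_QF$ and $\bar H=\E_QH$. Then
\[
\cov_{\mu_\Lambda}(F,H)=\E_\nu\cov_Q(F,H)+\cov_\nu(\bar F,\bar H).
\]
The first term obeys the required bound by \eqref{e:gauss} and \eqref{e:dia}. For the second, \eqref{e:der} and \eqref{e:gauss} give
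\begin{equation}\label{e:barF}
|\nabla_e\bar F|\le\E_Q|\nabla_eF|+C\sum_x\ee^{-c_1|x-e|}\big(\E_Q|\nabla_xF|^2\big)^{1/2},
\end{equation}
and likewise for $H$. Take $w_e=\exp(\alpha\min_{x\in V_F}|x-e|)$. With the norms taken in $\mu_\Lambda$, \eqref{e:barF} yields
\[
\big(\E_\nu\Gamma_w(\bar F)\big)^{1/2}\le C\tn F,\qquad\big(\E_\nu\Gamma_{1/w}(\bar H)\big)^{1/2}\le C\ee^{-\alpha d(F,H)}\tn H .
\]
By \eqref{e:weighted},
\[
|\cov_\nu(\bar F,\bar H)|=\Big|\int_0^\infty\E_\nu\langle\nabla P_t\bar F,\nabla\bar H\rangle\dif t\Big|\le\frac2K\big(\E_\nu\Gamma_w(\bar F)\big)^{1/2}\big(\E_\nu\Gamma_{1/w}(\bar H)\big)^{1/2}.
\]
This proves the estimate for $\mu_\Lambda$, uniformly in $L$.

\textbf{Step 3. The infinite volume limit.}
Let $\Lambda$ and $\Lambda'$ be tori centred at $0$, of sides $L<L'$. Identify each positive edge of $\Lambda$ with the edge of $\Lambda'$ that has the same starting point and direction. We attach the torus as a subscript to $\nu$ and $\cL$.

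Fix a smooth local $F$, bounded with bounded gradient, and let $\bar F=\E_QF$ be computed in $\Lambda$. The function $u=\int_0^\infty(P_t\bar F-\nu_\Lambda(\bar F))\dif t$ solves $-\cL_\Lambda u=\bar F-\nu_\Lambda(\bar F)$. By \eqref{e:barF} and \eqref{e:weighted}, $|\nabla_eu|\le C_F\ee^{-\alpha|e|}$ everywhere. Since $\nu_{\Lambda'}(\cL_{\Lambda'}u)=0$,
\[
\nu_{\Lambda'}(\bar F)-\nu_\Lambda(\bar F)=\nu_{\Lambda'}\big((\cL_{\Lambda'}-\cL_\Lambda)u\big).
\]
The operator $\cL_{\Lambda'}-\cL_\Lambda$ acts on $u$ as a first order operator, with coefficients bounded uniformly in $L,L'$. The Higgs part of the drift at $e=(x,y)$ is linear in $\cG_{xy}$. By the walk expansion, the coefficients at edges with $|e|\le L/4$ are therefore exponentially small in $L$. So the right side tends to $0$ as $L\to\infty$, uniformly in $L'$.

The walk expansion also shows that the covariances of $(\phi_x)_{x\in V_F}$ given $Q$ in the two tori differ by $o(1)$, uniformly in $Q$. Hence so do the two versions of $\E_QF$, and $\mu_\Lambda(F)$ is a Cauchy sequence. Given $Q$, the variable $\Phi_x$ is Gaussian with $\E_Q|\Phi_x|^2\le1/(2m)$. This gives tightness and uniform bounds on all moments. Thus $\mu_\Lambda\to\mu$, and Step 2 and Proposition~\ref{p:LSI-R} pass to the limit.
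\end{proof}

\subsection{The case $M\in\{\Sp,G\}$}

\begin{proof}[Proof of Theorem~\ref{t:compact}]
Let $F$ be a smooth local function of $U$, and let $B$ be the set of edges within distance $k$ of its support. For large $k$ and $f\notin B$, Proposition~\ref{p:heat} gives
\[
|\nabla_f\E_BF|=|\cov_B(F,\nabla_f\widetilde{\mathcal S})|\le C_Fq^k .
\]
Only $O(k^d)$ edges $f$ contribute. So the oscillation of $\E_BF$ over boundary conditions tends to $0$ as $k\to\infty$. Hence $\widetilde{\mathcal S}$ has a unique Gibbs measure $\widetilde\nu$ on $\Z^d$, and $\widetilde\nu_\Lambda\to\widetilde\nu$. By \eqref{e:gauge}, $\mu_\Lambda$ converges to the Gibbs measure $\mu:=\Psi_*(\widetilde\nu\otimes\mathrm{Haar})$. Proposition~\ref{p:LSI-c} passes to this limit.

Let $\mu'$ be any Gibbs measure of the YMH model. By the DLR equations, $\mu'$ is invariant under finitely supported gauge transformations. By continuity it is invariant under all gauge transformations. Choose $g_x$ as a measurable function of $\Phi_x$ with $g_xo=\Phi_x$. Given $\Phi$, the field $U_e=g_x^{-1}Q_eg_y$ satisfies the DLR equations for $\widetilde{\mathcal S}$, so it has law $\widetilde\nu$.

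Now apply an independent Haar distributed gauge transformation $g'$. This leaves $\mu'$ unchanged and produces $\Psi(U,g'g)$. The field $g'g$ is Haar distributed and independent of $U$. Thus $\mu'=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gap}(2)]
Use \eqref{e:gauge} and condition on $g$. The conditional means of $F\circ\Psi$ and $H\circ\Psi$ depend on the disjoint families $(g_x)_{x\in V_F}$ and $(g_x)_{x\in V_H}$. They are therefore independent.

For fixed $g$, the two functions depend on $n_F$ and $n_H$ links, at distance at least $d(F,H)$. Each term of the Dirichlet form is at most the variance. Proposition~\ref{p:heat}, with $B$ the set of all edges and $1/(1-q)=(6d-1)/5$, bounds the conditional covariance. Averaging over $g$ and using Cauchy--Schwarz gives the estimate for $\mu_\Lambda$. It passes to $\mu$ for continuous $F,H$, and then by density for all $F,H\in L^2(\mu)$.
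\end{proof}

\section{Large $N$ limit}\label{s:large}

For the compact targets we do not have a Poincar\'e inequality with constant $O(1/N)$. The following higher order version suffices.

\begin{lemma}\label{l:poly}
Assume {\rm(S)}, {\rm(G)} or {\rm(G$'$)}, and let $A$ satisfy \eqref{e:staple}. For every polynomial $P$ in the matrix entries,
\[
\var_{\sP_A}(P)\le\rho\sum_{k\ge1}\frac1{k!}\Big(\frac{128d}N\Big)^k\,\E_{\sP_A}|\partial^kP|^2 .
\]
Here $|\partial^kP|$ is the Hilbert--Schmidt norm of the $k$-th Euclidean derivative.
\end{lemma}

\begin{proof}
Let $Y=U+W_\tau/\tau$, and let $\widehat P=\ee^{-\Delta/(2\tau)}P$, where $\Delta$ is the Euclidean Laplacian. Then $\E[\widehat P(Y)\mid U]=P(U)$. The Hermite expansion gives
\[
\var(\widehat P(Y)\mid U)=\sum_{k\ge1}\frac{|\partial^kP(U)|^2}{k!\,\tau^k} .
\]
We have $\var P=\cov\big(\E[P(U)\mid Y],\widehat P(Y)\big)$. So Lemma~\ref{l:channel} and Cauchy--Schwarz yield
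\[
\var P\le\eta\var\widehat P(Y)=\eta\var P+\eta\,\E\var(\widehat P(Y)\mid U).
\]
Rearrange and use $\tau\ge N/(128d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:largeN}]
Let $n$ be the length of $l$. Suppose first that $M$ is compact. In the unitary gauge, $W_l=\Tr U_l$ for loops and for lines with $M=G$, while $W_l=\langle o,U_lo\rangle$ for lines with $M=\Sp$.

View $W_l$ as a polynomial of degree at most $n$ in one link $U_e$. Its $k$-th derivative is a sum of at most $n^k$ multilinear forms. Each is obtained by replacing $k$ occurrences of $U_e$ or $U_e^t$ by free matrices, all the other factors being orthogonal. Such a form has squared Hilbert--Schmidt norm $N^k$ in the first case and $N^{k-1}$ in the second. By Lemma~\ref{l:poly}, the conditional variance in $U_e$ is at most $C$ in the first case and $C/N$ in the second. Proposition~\ref{p:heat} bounds $\var W_l$ by the sum of the means of at most $n$ such terms, divided by $1-q$.

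For $M=\R^N$, Theorem~\ref{t:R} gives the Poincar\'e inequality with constant $C/N$. For a loop, $|\nabla W_l|^2\le n^2N$. For a line from $x$ to $y$,
\[
|\nabla W_l|^2\le n^2|\Phi_x|^2|\Phi_y|^2+(|\Phi_x|+|\Phi_y|)^2 .
\]
All moments of $|\Phi_x|$ are bounded in terms of $m$, since $\Phi_x$ is conditionally Gaussian with $\E_Q|\Phi_x|^2\le1/(2m)$. The variance bounds follow.

In every case the moments of $w_l$ are bounded uniformly in $N$. Replacing the factors $w_{l_i}$ by their means one at a time and applying Cauchy--Schwarz gives the factorization.
\end{proof}

\end{document}
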